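\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\Sn}{\mathbf{S}^n}
\newcommand{\lss}{L\setminus\Lambda}

\begin{document}
\title{A Lipschitz estimate for the conformal factor, and the classification of essential conformal singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.} We give a short proof of a theorem of C.~Frances: in dimension $n\geq 3$, a conformal immersion whose singular set is essential and has zero $(n-1)$-dimensional Hausdorff measure is locally the quotient map of a Kleinian group. The proof rests on one estimate. For a suitable metric on the target, the inverse of the stretch factor of the immersion is locally Lipschitz across the singular set.

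\section{Introduction}

This note is about the behavior of a conformal map near a small set on which it is undefined. Throughout, $(L,g)$ and $(N,h)$ are connected Riemannian manifolds of the same dimension $n\geq 3$. The set $\Lambda\subset L$ is closed and \emph{thin}, meaning that its Hausdorff measure $\mathcal H^{n-1}(\Lambda)$ vanishes, and $s:\lss\to N$ is a conformal immersion. Manifolds, metrics and immersions are smooth.

Frances \cite{frances} proved that, apart from removable points and poles, the only singularities such a map can have are those produced by Kleinian groups. An earlier Picard-type theorem, for quasiconformal immersions with an isolated singularity, is due to Zorich \cite{zorich}. To our knowledge, the proof in \cite{frances} is the only one available for Frances' theorem. It lifts $s$ to the normal Cartan bundles and studies how conformal cones degenerate under holonomy sequences, which gives extension theorems and conformal flatness. It then enlarges a covering of $N$ inside a Cauchy completion, and applies to the enlarged manifold the theorem of Obata, Ferrand and Schoen on nonproper conformal groups \cite{obata,ferrand,schoen}.

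Our purpose is to prove the same theorem without any of these tools. From conformal geometry we use only the transformation laws of curvature, the theorems of Weyl--Schouten and Liouville, and the existence of developing maps.

\subsection{Singular points and Kleinian groups}

We keep the terminology of \cite{frances}. A point $x\in\Lambda$ is \emph{removable} if $s(z)$ has a limit in $N$ as $z\to x$. It is a \emph{pole} if $s(z)$ leaves every compact subset of $N$ as $z\to x$. In all other cases it is \emph{essential}, and $\Lambda_{ess}$ denotes the set of such points. The set $\Lambda$ is \emph{minimal essential} if it contains an essential point and no removable point.

A discrete subgroup $\Gamma$ of the M\"obius group $PO(1,n+1)$ is \emph{Kleinian} if it acts freely and properly discontinuously on some nonempty open set $\Omega\subset\Sn$. We write $\pi:\Omega\to\Omega/\Gamma$ for the quotient map. The \emph{limit set} $\Lambda(\Gamma)$ is the set of accumulation points in $\Sn$ of the orbit $\Gamma w$, for any $w\in\Omega$. It depends neither on $w$ nor on $\Omega$, and is the complement of the domain of discontinuity of $\Gamma$ \cite[Chap.~2]{apanasov}.

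\subsection{The classification theorem}

The result to be proved is Theorem 1.4 of \cite{frances}. (Statement numbers refer to the arXiv version of that paper.)

\begin{theorem}[Frances]\label{thm.main}
Let $s:\lss\to N$ be as above, and suppose that $\Lambda$ is minimal essential.
\begin{enumerate}
\item There is a conformal diffeomorphism $\psi:N\to\Omega/\Gamma$, where $\Gamma\subset PO(1,n+1)$ is an infinite Kleinian group acting freely and properly discontinuously on a connected open set $\Omega\subset\Sn$.
\item Every point of $\Lambda$ has an open neighborhood $U\subset L$ with a conformal diffeomorphism $\varphi$ onto an open set $V\subset\Sn$, such that the diagram
\[
\begin{CD}
U\setminus\Lambda @>{\varphi}>> V\setminus\partial\Omega\\
@V{s}VV @VV{\pi}V\\
N @>{\psi}>> \Omega/\Gamma
\end{CD}
\]
is defined and commutes. Moreover $\varphi(U\cap\Lambda)=V\cap\partial\Omega$ and $\varphi(U\cap\Lambda_{ess})=V\cap\Lambda(\Gamma)$.
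\end{enumerate}
\end{theorem}

Only the conformal class of $h$ matters here, and every conformal class contains a complete metric whose Schouten tensor satisfies $P_h\geq-\frac12h$ (Lemma \ref{lem.metric}). For such a metric we prove the following estimate.

\begin{theorem}\label{thm.lip}
Suppose that $h$ is complete and that $P_h\geq-\frac12h$. Define $u>0$ on $\lss$ by $s^*h=u^{-2}g$. Then $u$ extends to a locally Lipschitz function $u:L\to[0,\infty)$, and every point of $\Lambda$ at which $u>0$ is removable.
\end{theorem}

The reason is that, after a conformal change of $g$, the function $u$ is convex wherever $|du|\geq1$. A large gradient at one point would then force a large value of $u$ at a definite distance.

In the minimal case, Theorem \ref{thm.lip} says that $\Lambda$ is the zero set of $u$. It follows that every path of $N$ can be lifted to an arbitrarily small neighborhood of an essential point. This one property gives both the conformal flatness and the Kleinian structure of $N$.

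\subsection{Sources of the ideas}

The choice of segments avoiding $\Lambda$ by radial projection is taken from \cite[Lemma 2.1]{frances}. The contradiction in the proof of Theorem \ref{thm.lip} is a scalar counterpart of Frances' observation that $s$ cannot collapse a thick cone \cite[Lemma 3.4]{frances}. Path lifting also occurs in \cite[Sections 5 and 6]{frances}, at a later stage of the argument. That conformal curvature must vanish under unbounded stretching is a classical remark, used in \cite[Proposition 3.7]{frances}.

Controlling a conformal factor by a one-sided bound on the Schouten tensor is familiar from the fully nonlinear Yamabe problem; see for instance Trudinger and Wang \cite{tw}. Lai and Wu \cite[Theorem B]{laiwu} prove a rigidity theorem by restricting such a bound to geodesics, as we do. Lemma \ref{lem.metric} is an easy special case of a theorem of M\"uller and Nardmann \cite{mn}. None of the results mentioned in this subsection is assumed below.

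\subsection{Organization of the paper}

Section \ref{sec.prelim} recalls the curvature formulas and proves two elementary lemmas. Section \ref{sec.factor} proves Theorem \ref{thm.lip}, and derives the lifting property and conformal flatness. Theorem \ref{thm.main} is proved in Section \ref{sec.proof}.

\section{Conformal changes of metric and thin sets}\label{sec.prelim}

\subsection{Schouten tensor and conformal curvature}

The Schouten tensor of a metric $g$ is $P_g=\frac1{n-2}\big(\mathrm{Ric}_g-\frac{\mathrm{Scal}_g}{2(n-1)}g\big)$. We let $W_g$ be the Weyl tensor if $n\geq4$ and the Cotton tensor if $n=3$. For a smooth function $v>0$ and $g'=v^{-2}g$, one has
\begin{align}
v^2P_{g'}&=v^2P_g+v\,\nabla^2v-\tfrac12|dv|^2g,\label{eq.schouten}\\
|W_{g'}|_{g'}&=v^{m}\,|W_g|_g,\label{eq.weyl}
\end{align}
where $m=2$ if $n\geq4$, $m=3$ if $n=3$, and the right-hand sides are computed with $g$. The Weyl--Schouten theorem states that $W_g\equiv0$ if and only if $g$ is conformally flat, that is, locally conformally diffeomorphic to $\Sn$. For all this see \cite[Theorem 1.159]{besse} and \cite{lafontaine}.

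\subsection{Choice of a metric on the target}

\begin{lemma}\label{lem.metric}
There is a complete metric $h'$ conformal to $h$ such that $P_{h'}\geq-\frac12h'$.
\end{lemma}

\begin{proof}
Take a locally finite partition of unity $(\chi_i)_{i\geq1}$ on $N$ with compact supports. Choose $\varepsilon_i>0$ so small that $v_i=\varepsilon_i\chi_i$ satisfies
\[
(1+|P_h|)\,v_i+|dv_i|+|\nabla^2v_i|\leq4^{-i}.
\]
Put $v=\sum v_i>0$ and $h'=v^{-2}h$. Each of $v$, $v|P_h|$, $|dv|$, $|\nabla^2v|$ is at most $\frac13$. By \eqref{eq.schouten}, $v^2P_{h'}\geq-(\frac19+\frac19+\frac1{18})h\geq-\frac12h$, which is the required inequality.

Since $|d\log v|_{h'}=|dv|_h\leq1$, the function $v$ has a positive lower bound on each $h'$-bounded set. By construction $v$ tends to $0$ at infinity in $N$. Hence $h'$-bounded sets are relatively compact, and $h'$ is complete.
\end{proof}

\subsection{Segments avoiding the singular set}

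Every point of $L$ is the center of arbitrarily small \emph{convex balls}. In such a ball $B$, two points $x,y$ are joined by a unique minimizing geodesic $[x,y]$, which lies in $B$. Its initial velocity $\exp_x^{-1}(y)$ depends smoothly on $(x,y)$, and $\exp_x^{-1}$ is a chart on $B$. Note also that $\Lambda$, being thin, has empty interior.

\begin{lemma}\label{lem.segments}
Let $B\subset L$ be a convex ball.
\begin{enumerate}
\item For $x\in B\setminus\Lambda$, the points $y$ with $[x,y]\cap\Lambda=\emptyset$ are dense in $B$. In particular $B\setminus\Lambda$ is connected.
\item A smooth map with bounded differential from $B\setminus\Lambda$ to a complete Riemannian manifold extends to a Lipschitz map on $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $y\mapsto\exp_x^{-1}(y)/|\exp_x^{-1}(y)|$ from $B\setminus\{x\}$ to the unit sphere of $T_xL$ is locally Lipschitz. The image of $B\cap\Lambda$ is therefore $\mathcal H^{n-1}$-null, so the remaining directions are dense in this $(n-1)$-sphere. The segments of $B$ leaving $x$ in these directions avoid $\Lambda$, and their union is connected and dense in $B$. This proves (1).

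If $\|df\|\leq C$, then $d(f(x),f(y))\leq C\,d(x,y)$ whenever $[x,y]$ avoids $\Lambda$. By (1) and continuity, this holds for all $x,y\in B\setminus\Lambda$. Completeness of the target gives the extension.
\end{proof}

\section{Extension of the conformal factor and its consequences}\label{sec.factor}

Using Lemma \ref{lem.metric}, we assume from now on that $h$ is complete and $P_h\geq-\frac12h$. We write $s^*h=u^{-2}g$ with $u>0$ on $\lss$.

\subsection{Proof of Theorem \ref{thm.lip}}

Fix $x\in\Lambda$. We first show that $u$ has a Lipschitz extension to a neighborhood of $x$. This property is unchanged if $g$ is replaced by $v^{-2}g$, with $v$ smooth and positive on $L$, because $u$ is then replaced by $u/v$. Choose $v$ with $v(x)=1$, $dv_x=0$ and $\nabla^2v_x=-Kg_x$ for a large constant $K$. By \eqref{eq.schouten}, the new Schouten tensor is negative definite at $x$. So we may assume that $P_g\leq0$ on a convex ball $B$ centered at $x$.

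We have $u^2P_{u^{-2}g}=u^2s^*P_h\geq-\frac12g$. Formula \eqref{eq.schouten}, applied to $u$, now gives
\begin{equation}\label{eq.convex}
u\,\nabla^2u\;\geq\;\tfrac12\big(|du|^2-1\big)\,g\qquad\text{on }B\setminus\Lambda.
\end{equation}

We claim that $|du|$ is bounded near $x$. If not, there are points $x_k\in B\setminus\Lambda$ with $x_k\to x$ and $|du(x_k)|\to\infty$. Passing to a subsequence, the unit vectors $\xi_k=\nabla u(x_k)/|du(x_k)|$ converge to a unit vector $\xi\in T_xL$. As $\Lambda$ has empty interior, we can fix $y\in B\setminus\Lambda$ with $g(\xi,\exp_x^{-1}y)>0$. By Lemma \ref{lem.segments}(1), there are points $y_k\to y$ such that $[x_k,y_k]$ avoids $\Lambda$. Put
\[
\eta_k=\exp_{x_k}^{-1}(y_k),\qquad f_k(t)=u\big(\exp_{x_k}(t\eta_k)\big),\quad 0\leq t\leq1.
\]
Then $\eta_k\to\exp_x^{-1}y$, so that
\[
f_k'(0)=|du(x_k)|\;g(\xi_k,\eta_k)\longrightarrow+\infty.
\]
In particular $f_k'(0)>|\eta_k|$ for large $k$. At any time $t$ with $f_k'(t)>|\eta_k|$, we have $|du|>1$ at the corresponding point, hence $f_k''(t)\geq0$ by \eqref{eq.convex}. Thus $f_k'$ is nondecreasing as long as it exceeds $|\eta_k|$, and so $f_k'\geq f_k'(0)$ on all of $[0,1]$. Since $f_k(0)>0$, we obtain
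\[
u(y_k)=f_k(1)\geq f_k'(0)\longrightarrow+\infty.
\]
This contradicts the continuity of $u$ at $y\notin\Lambda$, and proves the claim.

By Lemma \ref{lem.segments}(2), $u$ has a Lipschitz extension to a smaller convex ball around $x$. The local extensions agree on overlaps because $\lss$ is dense. Finally, if $u(x)>0$, then $\|ds\|=1/u$ is bounded near $x$. Lemma \ref{lem.segments}(2), applied to $s$, shows that $x$ is removable. \qed

\subsection{Lifting paths near an essential point}

For the rest of the paper, $\Lambda$ is minimal essential. By Theorem \ref{thm.lip}, $u$ is then a locally Lipschitz function on $L$ whose zero set is exactly $\Lambda$.

\begin{proposition}\label{prop.lift}
Let $U$ be a neighborhood of a point $x\in\Lambda_{ess}$. For every piecewise smooth path $c:[0,1]\to N$, there is a path $\hat c:[0,1]\to U\setminus\Lambda$ with $s\circ\hat c=c$.
\end{proposition}

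\begin{proof}
Take a convex ball $B=B(x,2r)\subset U$ with compact closure, such that $|du|\leq C$ on $B\setminus\Lambda$. Since $x$ is not a pole, there are points $x_k\in B\setminus\Lambda$ such that $x_k\to x$ and $s(x_k)$ converges in $N$. Let $c_k$ be a minimizing geodesic from $s(x_k)$ to $c(0)$, followed by $c$. The lengths of the paths $c_k$ are bounded by some $R$. It suffices to lift one of them to $B\setminus\Lambda$.

The map $s$ is a local diffeomorphism, so $c_k$ has a maximal partial lift $\hat c_k$ in $B\setminus\Lambda$ starting at $x_k$. Along this lift $|\hat c_k'|_g=u(\hat c_k)\,|c_k'|_h$, hence $\big|\frac{d}{dt}\log u(\hat c_k)\big|\leq C\,|c_k'|_h$. Integrating, we get
\[
e^{-CR}u(x_k)\leq u(\hat c_k)\leq e^{CR}u(x_k),\qquad
\mathrm{length}_g(\hat c_k)\leq R\,e^{CR}u(x_k).
\]
Now $u(x_k)\to u(x)=0$. So for a fixed large $k$, the lift $\hat c_k$ stays in
\[
\big\{z\in\overline{B}(x,r)\ :\ u(z)\geq e^{-CR}u(x_k)\big\},
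\]
which is a compact subset of $B\setminus\Lambda$. Having finite length, $\hat c_k$ has a limit in this set at the end of its interval of definition. By maximality it lifts the whole of $c_k$.
\end{proof}

Applying the proposition to constant paths gives:

\begin{corollary}\label{cor.fibers}
For every $y\in N$, the fiber $s^{-1}(y)$ accumulates at every point of $\Lambda_{ess}$.
\end{corollary}

\subsection{Flatness of the source and of the target}

\begin{corollary}\label{cor.flat}
The manifolds $(L,g)$ and $(N,h)$ are conformally flat.
\end{corollary}

\begin{proof}
By \eqref{eq.weyl}, $|W_h|_h\circ s=u^m|W_g|_g$ on $\lss$. Given $y\in N$, let a point of $s^{-1}(y)$ tend to an essential point, where $u$ vanishes. This gives $W_h(y)=0$. The same identity then shows that $W_g$ vanishes on $\lss$, hence on $L$ by density. The Weyl--Schouten theorem concludes the proof.
\end{proof}

\section{Proof of the classification theorem}\label{sec.proof}

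\subsection{Developing maps}

We use the following classical statement, which combines Liouville's theorem with Kuiper's monodromy argument \cite{kuiper}.

\begin{fact}\label{fact.dev}
Let $M$ be a connected conformally flat manifold of dimension $n\geq3$. Any two conformal immersions $M\to\Sn$ differ by composition with a unique M\"obius transformation. If $M$ is simply connected, such an immersion exists.
\end{fact}

In particular, a M\"obius transformation fixing an open set pointwise is the identity. Let $p:\tilde N\to N$ be the universal covering, and fix a conformal immersion $\delta:\tilde N\to\Sn$. By Fact \ref{fact.dev}, there is a homomorphism $\rho:\pi_1(N)\to PO(1,n+1)$ with $\delta\circ\alpha=\rho(\alpha)\circ\delta$ for all deck transformations $\alpha$. We set
\[
\Omega=\delta(\tilde N),\qquad\Gamma=\rho(\pi_1(N)).
\]
The set $\Omega$ is open, connected and $\Gamma$-invariant.

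Call a convex ball $U\subset L$ \emph{flat} if it embeds conformally in $\Sn$. By Corollary \ref{cor.flat}, every point of $L$ lies in a flat ball. For such a ball, put
\[
Z_U=\{(z,a)\in(U\setminus\Lambda)\times\tilde N\ :\ s(z)=p(a)\}.
\]

\begin{lemma}\label{lem.chart}
Each connected component $Z$ of $Z_U$ projects onto $U\setminus\Lambda$, and there is a conformal embedding $\varphi:U\to\Sn$ such that $\varphi(z)=\delta(a)$ for all $(z,a)\in Z$.
\end{lemma}

\begin{proof}
The projection $Z_U\to U\setminus\Lambda$ is the pull-back of the covering $p$ by $s$. Its base is connected by Lemma \ref{lem.segments}(1), so $Z\to U\setminus\Lambda$ is a surjective covering. Give $Z$ the pulled-back metric, and let $\theta:U\to\Sn$ be a conformal embedding. Both $(z,a)\mapsto\theta(z)$ and $(z,a)\mapsto\delta(a)$ are conformal immersions of $Z$ in $\Sn$, the second because locally $a=p^{-1}(s(z))$. By Fact \ref{fact.dev}, there is a M\"obius transformation $\mu$ with $\delta(a)=\mu(\theta(z))$ on $Z$. Take $\varphi=\mu\circ\theta$.
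\end{proof}

\subsection{The target is a quotient of $\Omega$}

\begin{proposition}\label{prop.kleinian}
The group $\Gamma$ is discrete and acts freely and properly discontinuously on $\Omega$. There is a conformal diffeomorphism $\psi:N\to\Omega/\Gamma$ with $\psi\circ p=\pi\circ\delta$.
\end{proposition}

\begin{proof}
The main point is that $\delta(a)=\delta(b)$ implies $p(a)=p(b)$. To see this, join $a$ to $b$ by a smooth path $\tilde c$ in $\tilde N$, and let $U$ be a flat ball around an essential point. Proposition \ref{prop.lift} provides a path $\hat c$ in $U\setminus\Lambda$ with $s\circ\hat c=p\circ\tilde c$. The path $(\hat c,\tilde c)$ lies in a single component of $Z_U$, so Lemma \ref{lem.chart} gives an embedding $\varphi$ with $\varphi\circ\hat c=\delta\circ\tilde c$. If $\delta(a)=\delta(b)$, then $\hat c$ is a loop, because $\varphi$ is injective. Hence $p\circ\tilde c=s\circ\hat c$ is a loop too, that is, $p(a)=p(b)$.

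Consequently $p=q\circ\delta$ for a map $q:\Omega\to N$, which is a surjective conformal local diffeomorphism. Its fibers $q^{-1}(y)=\delta(p^{-1}(y))$ are exactly the $\Gamma$-orbits in $\Omega$.

Let $O\subset\Omega$ be an open set on which $q$ is injective. Any $\gamma\in\Gamma$ satisfies $q\circ\gamma=q$, so it fixes the open set $O\cap\gamma^{-1}O$ pointwise. This set is therefore empty unless $\gamma=1$. It follows that $\Gamma$ is discrete and acts freely on $\Omega$. Moreover, two points in different orbits have neighborhoods with disjoint images under $q$. Thus any two points of $\Omega$ have neighborhoods $O,O'$ such that $\gamma O$ meets $O'$ for at most one $\gamma$, and the action is properly discontinuous. Finally, $q$ induces a conformal diffeomorphism $\Omega/\Gamma\to N$, and we let $\psi$ be its inverse.
\end{proof}

\subsection{The local model, and end of the proof of Theorem \ref{thm.main}}

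Let $U$ be a flat ball around any point of $\Lambda$. Choose a component $Z$ of $Z_U$, let $\varphi$ be given by Lemma \ref{lem.chart}, and put $V=\varphi(U)$. For each $z\in U\setminus\Lambda$ there is a point $(z,a)\in Z$, so that
\begin{equation}\label{eq.diagram}
\varphi(z)=\delta(a)\in\Omega\qquad\text{and}\qquad\pi(\varphi(z))=\psi(p(a))=\psi(s(z)).
\end{equation}
By density, $V\subset\overline\Omega$. No point $z\in U\cap\Lambda$ is sent into $\Omega$, for otherwise $\psi^{-1}\circ\pi\circ\varphi$ would extend $s$ continuously to $z$, against minimality. Therefore
\[
\varphi(U\cap\Lambda)=V\cap\partial\Omega,\qquad\varphi(U\setminus\Lambda)=V\cap\Omega=V\setminus\partial\Omega,
\]
and \eqref{eq.diagram} is the commutativity of the diagram.

It remains to locate the essential points. Fix $w\in\Omega$ and put $y=\psi^{-1}(\pi(w))$. The accumulation points of $s^{-1}(y)$ in $L$ are exactly the essential points. One inclusion is Corollary \ref{cor.fibers}. For the other, an accumulation point lies in $\Lambda$ because $s$ is locally injective; it is not a pole, so it is essential by minimality. By the diagram, $\varphi$ maps $U\cap s^{-1}(y)$ onto $V\cap\Gamma w$. Taking accumulation points yields
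\[
\varphi(U\cap\Lambda_{ess})=V\cap\Lambda(\Gamma).
\]
Applying this around an essential point shows that $\Lambda(\Gamma)\neq\emptyset$, so $\Gamma$ is infinite. Together with Proposition \ref{prop.kleinian}, this proves both parts of Theorem \ref{thm.main}. \qed

\end{document}
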